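\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\def\M{\mathcal{M}}

\title{\textbf{Shift Operators and Discrete Multiplier Sequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discrete multiplier sequence is the sequence of eigenvalues of an operator that is diagonal in the basis of falling factorials and preserves the class of polynomials whose zeros are nonnegative and at least one apart. Br\"and\'en, Krasikov, and Shapiro conjectured that, up to sign and trivial cases, these are exactly the nonnegative, weakly increasing multiplier sequences of P\'olya and Schur. We prove their conjecture for all sequences with infinitely many nonzero terms. It follows from a finite difference analogue of the Schur--Szeg\H{o} composition theorem, valid in each degree. For the remaining sequences the conjecture is false, and we construct counterexamples of every length. The proofs adapt the shift operator method by which Postnikov and Stanley located the zeros of characteristic polynomials of arrangements.
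\end{abstract}

\section{Introduction}

The \emph{falling factorial}
\[
(x)_n=x(x-1)\cdots(x-n+1)
\]
has $n$ nonnegative zeros, spaced one apart. More generally, let $\M$ be the set of real polynomials whose zeros are real, nonnegative, simple, and at distance at least $1$ from each other. We include all constants in $\M$. The difference operator $p(x)\mapsto p(x+1)-p(x)$ maps $\M$ to itself. This is the discrete form of Rolle's theorem.

We ask which of the diagonal operators
\begin{equation}\label{eq:T}
T_\alpha:\ (x)_i\mapsto \alpha_i\,(x)_i,\qquad i=0,1,2,\dots,
\end{equation}
also map $\M$ to itself. When $T_\alpha$ does so, the real sequence $\alpha=(\alpha_0,\alpha_1,\dots)$ is called a \emph{discrete multiplier sequence}. The corresponding question for the powers $x^i$ and polynomials with real zeros was answered by P\'olya and Schur~\cite{PoS} in 1914.

Discrete multiplier sequences were introduced by Br\"and\'en, Krasikov, and Shapiro~\cite{BKS}. They showed that such a sequence is a multiplier sequence in the classical sense, and that it is weakly increasing if it has infinitely many positive terms. They conjectured that these two properties characterize the nontrivial discrete multiplier sequences. Sufficiency was proved in~\cite{BKS} when $\alpha_i=\varphi(i)$ for a function $\varphi$ of Laguerre--P\'olya class with nonnegative Taylor coefficients. To our knowledge the general case has remained open. Another conjecture of~\cite{BKS}, on operators with constant coefficients, was proved by Leake and Ryder~\cite{LR}.

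Here we settle the conjecture on multiplier sequences. The two properties are always sufficient, and this completes the classification of the sequences with infinitely many nonzero terms. The conjectured necessity fails for finite sequences, for instance for $(1,2,2,0,0,\dots)$.

Sufficiency comes from a stronger statement about a single degree~$n$. Suppose that $\alpha_n\ne0$. Then $T_\alpha$ preserves the polynomials of degree $n$ in $\M$, moving no zero to the right, exactly when the zeros of $\sum_i\binom ni\alpha_iz^i$ lie in $[-1,0]$.

Our method is taken from Postnikov and Stanley~\cite[Section~9]{PS}. They express the characteristic polynomial of a truncated affine arrangement through a polynomial in the shift operator $S$, split that polynomial into factors $S+z$, and check that each factor keeps the zeros on a vertical line. We likewise attach a polynomial to $T_\alpha$, split it into linear factors, and follow the zeros through one shift at a time. The new difficulty is that our operators have variable coefficients. A factor therefore acts on the images of a polynomial and of its difference together, and the induction has to control the relative position of their zeros.

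Section~\ref{sec:zeros} collects elementary facts about $\M$. In Section~\ref{sec:mult} we recall the P\'olya--Schur theorem and state the conjecture and the main result. Section~\ref{sec:shift} describes $T_\alpha$ in terms of shifts and treats one linear factor. The theorem for a single degree is proved in Section~\ref{sec:degree}, and the main result is deduced from it in Section~\ref{sec:class}. Finally, Section~\ref{sec:finite} is devoted to finite sequences.

\section{Polynomials with Separated Zeros}\label{sec:zeros}

We begin with notation and a few simple facts; see~\cite{BKS,Fisk} for more about the class $\M$. Put
\[
Sp(x)=p(x-1),\qquad \Delta=S^{-1}-1,\qquad \nabla=1-S.
\]
Then
\begin{equation}\label{eq:basic}
\Delta (x)_i=i\,(x)_{i-1},\qquad x\,S(x)_i=(x)_{i+1},\qquad x\,(x)_i=(x)_{i+1}+i\,(x)_i.
\end{equation}
By Newton's formula, the coefficient of $(x)_i$ in $p$ is $\Delta^ip(0)/i!$. In particular,
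\begin{equation}\label{eq:string}
(x-a)_n=\sum_{i=0}^n\binom ni(-a)_{n-i}\,(x)_i .
\end{equation}

Zeros are numbered in increasing order unless we say otherwise. Call a polynomial \emph{strict} if its leading coefficient is positive and its zeros are real, positive, simple, and more than $1$ apart. Positive constants are strict.

Let $\M_n$ be the set of elements of $\M$ of degree at most $n$. By Hurwitz's theorem, $\M_n$ is closed. The constant multiples of strict polynomials of degree exactly $n$ are dense in $\M_n$, because we may spread the zeros slightly and add new zeros far to the right.

We will often use the following \emph{sign rule}. Let $U$ have degree $n\ge1$ and positive leading coefficient. If $y_1<\dots<y_{n-1}$ and $U(y_i)$ has sign $(-1)^{n-i}$, then $U$ has $n$ simple real zeros $u_i$, and $u_i<y_i<u_{i+1}$.

\begin{lemma}\label{lem:delta}
Let $p$ be strict, with zeros $r_1,\dots,r_n$, $n\geq1$. Then $\Delta p$ is strict, and its zeros satisfy $r_i<s_i<r_{i+1}-1$.
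\end{lemma}

\begin{proof}
The points $r_i+1$ and $r_{i+1}-1$ both lie in $(r_i,r_{i+1})$. Hence $\Delta p(r_i)=p(r_i+1)$ and $\Delta p(r_{i+1}-1)=-p(r_{i+1}-1)$ have opposite signs. This locates all $n-1$ zeros of $\Delta p$, and $s_{i+1}>r_{i+1}>s_i+1$.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $c>0$ and $n\ge1$. Suppose that a family $c\,(x)_n+\varepsilon E(x)+O(\varepsilon^2)$ of polynomials of degree $n$ lies in $\M$ for all small $\varepsilon>0$. Then the numbers
\[
\xi_j=\frac{(-1)^{n-j}E(j)}{j!\,(n-1-j)!}
\]
satisfy $0\le\xi_0\le\xi_1\le\dots\le\xi_{n-1}$.
\end{lemma}

\begin{proof}
The zero near $j$ equals $j+\varepsilon\xi_j/c+O(\varepsilon^2)$.
\end{proof}

\section{Multiplier Sequences and their Discrete Analogues}\label{sec:mult}

A real sequence $\alpha$ is a \emph{multiplier sequence} if the operator $x^i\mapsto\alpha_ix^i$ sends every polynomial with only real zeros to another such polynomial or to $0$. We associate with $\alpha$ its \emph{Jensen polynomials} and its exponential generating function,
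\[
J_n(z)=\sum_{i=0}^n\binom ni\alpha_iz^i,\qquad \Phi(z)=\sum_{i\ge0}\alpha_i\frac{z^i}{i!},
\]
as well as the differences
\[
\gamma_k=\sum_{i=0}^k(-1)^{k-i}\binom ki\alpha_i .
\]
Thus $\alpha_i=\sum_k\binom ik\gamma_k$ and $e^{-z}\Phi(z)=\sum_k\gamma_kz^k/k!$.

\begin{theorem}[P\'olya and Schur~\cite{PoS}]\label{th:PoS}
For a nonzero sequence $\alpha$ of nonnegative numbers, the following are equivalent:
\begin{enumerate}
\item $\alpha$ is a multiplier sequence;
\item each $J_n$ has only real zeros or vanishes identically;
\item $\Phi$ is an entire function of the form
\begin{equation}\label{eq:LP}
Cz^ke^{\sigma z}\prod_{j\geq1}(1+b_jz),\qquad C>0,\quad \sigma\ge0,\quad b_j\ge0,\quad \sum_j b_j<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

A sequence is called \emph{trivial} if it has at most two nonzero terms. The trivial discrete multiplier sequences are described in~\cite{BKS}. Since $-\alpha$ is a discrete multiplier sequence whenever $\alpha$ is, we lose nothing by assuming that some term is positive.

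\begin{conjecture}[Br\"and\'en, Krasikov, and Shapiro~\cite{BKS}]\label{conj}
A nontrivial sequence with a positive term is a discrete multiplier sequence if and only if it is a nonnegative, weakly increasing multiplier sequence.
\end{conjecture}

Our main result gives the discrete counterpart of each condition in Theorem~\ref{th:PoS}.

\begin{theorem}\label{th:main}
Let $\alpha$ have infinitely many nonzero terms, at least one of them positive. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\alpha$ is a discrete multiplier sequence;
\item[\rm(b)] $T_\alpha(x-a)_n\in\M$ for all $n\geq0$ and all real $a\ge0$;
\item[\rm(c)] $\alpha$ is a multiplier sequence and $0\le\alpha_0\le\alpha_1\le\cdots$;
\item[\rm(d)] $\Phi$ has the form~\eqref{eq:LP} with $\sigma\ge1$;
\item[\rm(e)] whenever $\alpha_n\neq0$, all zeros of $J_n$ lie in $[-1,0]$.
\end{enumerate}
\end{theorem}

A nonzero sequence as in (c) automatically has infinitely many nonzero terms. So the ``if'' part of Conjecture~\ref{conj} holds without exception.

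The implication (a)$\Rightarrow$(c) is from~\cite{BKS}. The equivalence of (c), (d), and (e) belongs to the classical theory; see Craven and Csordas~\cite{CC}. We include short proofs of these facts. The substance of the theorem is the implication (e)$\Rightarrow$(a).

\section{Shift Operators}\label{sec:shift}

\subsection{Symbols}

Since $(x)_k\nabla^k(x)_i=(i)_k\,(x)_i$, we have
\[
T_\alpha=\sum_{k\ge0}\frac{\gamma_k}{k!}\,(x)_k\,(1-S)^k .
\]
It is convenient to normalize this expansion separately in each degree. For a polynomial $\chi(t)=\sum_k\chi_kt^k$ of degree at most $n$, define an operator on polynomials of degree at most $n$ by
\begin{equation}\label{eq:symbol}
T^n_\chi=\sum_{k=0}^n\frac{\chi_k}{(n)_k}\,(x)_k\nabla^k .
\end{equation}
Here the superscript $n$ records the degree and is not a power. We call $\chi$ the \emph{symbol}. The operator $T^n_\chi$ multiplies $(x)_n$ by $\chi(1)$, and $T^n_1$ is the identity.

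The restriction of $T_\alpha$ to degree at most $n$ has the symbol $\chi(t)=\sum_k\binom nk\gamma_kt^k$. From $\binom ni\binom ik=\binom nk\binom{n-k}{i-k}$ we get
\begin{equation}\label{eq:Jchi}
J_n(z)=(1+z)^n\,\chi\!\left(\frac z{1+z}\right).
\end{equation}
Consequently,
\begin{equation}\label{eq:factor}
J_n(z)=\alpha_n\prod_{j=1}^n(z+\lambda_j)\quad\Longleftrightarrow\quad
\chi(t)=\alpha_n\prod_{j=1}^n\bigl(\lambda_j+(1-\lambda_j)t\bigr).
\end{equation}

\begin{lemma}\label{lem:ident}
Let $n\ge1$. Let $p(x)$ and $\chi(t)$ have degree at most $n$, and let $g(x)$ and $\eta(t)$ have degree at most $n-1$. Put $\chi^\flat=\chi-t\chi'/n$. Then $\chi^\flat$ and $x\Delta p-np$ have degree at most $n-1$, and
\begin{align}
T^n_{t\eta}\,p&=\frac xn\,S\,T^{n-1}_\eta\Delta p,\label{eq:I1}\\
n\,T^n_\eta\, p&=x\,T^{n-1}_\eta\Delta p-T^{n-1}_\eta(x\Delta p-np),\label{eq:I2}\\
T^n_\chi\, g&=T^{n-1}_{\chi^\flat}g,\label{eq:I3}\\
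T^n_\chi(xg)&=x\,T^n_\chi g+\frac xn\,S\,T^{n-1}_{\chi'}g.\label{eq:I4}
\end{align}
\end{lemma}

\begin{proof}
The terms of degree $n$ in $\chi^\flat$ and in $x\Delta p-np$ cancel. By linearity we may take $\eta$ or $\chi$ to be $t^k$, and $p$ or $g$ to be $(x)_i$. Now $T^n_{t^k}$ multiplies $(x)_i$ by $(i)_k/(n)_k$. Using~\eqref{eq:basic}, we reduce the four identities, in order, to
\begin{gather*}
\frac{(i)_{k+1}}{(n)_{k+1}}=\frac in\,\frac{(i-1)_k}{(n-1)_k},\qquad
n\,\frac{(i)_k}{(n)_k}=\frac{i\,(i-1)_k+(n-i)\,(i)_k}{(n-1)_k},\\
\frac{(i)_k}{(n)_k}=\frac{n-k}n\,\frac{(i)_k}{(n-1)_k},\qquad
\frac{(i+1)_k-(i)_k}{(n)_k}=\frac kn\,\frac{(i)_{k-1}}{(n-1)_{k-1}}.
\end{gather*}
These are immediate. The two boundary cases are also clear: for $k=n$ both sides of~\eqref{eq:I3} vanish, and for $k=0$ both sides of~\eqref{eq:I4} equal $xg$.
\end{proof}

\subsection{One linear factor}

By~\eqref{eq:I1}, multiplying the symbol by a linear factor has the effect
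\begin{equation}\label{eq:step}
T^n_{(1+at)\eta}\,p=U+\frac an\,x\,SV,\qquad U=T^n_\eta p,\quad V=T^{n-1}_\eta\Delta p .
\end{equation}
The next lemma takes the place of the lemma on $S+z$ in~\cite[Section~9]{PS}.

\begin{lemma}\label{lem:step}
Let $U$ and $V$ be strict of degrees $n$ and $n-1$, with zeros satisfying $u_i<v_i<u_{i+1}-1$. Put $v_0=-1$. For $c>0$ the polynomial $W=U+c\,x\,SV$ is strict of degree $n$, and its $i$th zero lies in $(v_{i-1}+1,\,u_i)$.
\end{lemma}

\begin{proof}
The zeros of $x\,SV$ alternate with those of $U$:
\[
0=v_0+1<u_1<v_1+1<u_2<\dots<v_{n-1}+1<u_n .
\]
Hence $W(v_{i-1}+1)$ has sign $(-1)^{n-i+1}$, while $W(u_i)$ has sign $(-1)^{n-i}$. So each of the $n$ intervals contains a zero of $W$. The distance between consecutive intervals is $v_i+1-u_i>1$.
\end{proof}

Call a symbol \emph{admissible} if it equals $\prod_{j=1}^m(1+a_jt)$, where $m\ge0$ and the $a_j$ are distinct positive numbers. We need one fact about the symbols appearing in~\eqref{eq:I3} and~\eqref{eq:I4}.

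\begin{lemma}\label{lem:flat}
Let $\chi$ be admissible of degree $m$, where $1\le m\le n$. Then $\chi^\flat$ is admissible, say $\chi^\flat=\prod_j(1+b_jt)$. Moreover, $\chi'$ is a nonzero linear combination, with nonnegative coefficients, of $\chi^\flat$ and the quotients $\chi^\flat/(1+b_jt)$.
\end{lemma}

\begin{proof}
The polynomial $\chi^\flat$ has degree $\min(m,n-1)$, positive coefficients, and constant term $1$. In this proof we number zeros from the right. Let $0>t_1>\dots>t_m$ be the zeros of $\chi$, and put $t_{m+1}=-\infty$.

The number $\chi^\flat(t_j)=-t_j\chi'(t_j)/n$ has sign $(-1)^{j-1}$. If $m<n$, then $\chi^\flat$ has sign $(-1)^m$ near $-\infty$. Therefore $\chi^\flat$ has a zero $z_j\in(t_{j+1},t_j)$ for each $j\le\min(m,n-1)$, and it is admissible.

Now $\chi'(z_j)=n\chi(z_j)/z_j$ has sign $(-1)^{j-1}$, and so does $(\chi^\flat)'(z_j)$. Thus all residues of $\chi'/\chi^\flat$ are positive. Its limit at infinity is $0$ if $m<n$ and is positive if $m=n$. The partial fraction expansion gives the required combination.
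\end{proof}

\section{Roots in a Fixed Degree}\label{sec:degree}

The Schur--Szeg\H{o} composition theorem~\cite{Sz} implies that $x^i\mapsto\alpha_ix^i$ preserves polynomials of degree $n$ with nonnegative zeros whenever $J_n$ has $n$ nonpositive zeros. The following is its finite difference analogue.

\begin{theorem}\label{th:degree}
Let $\alpha_n\ne0$. The following are equivalent:
\begin{enumerate}
\item all zeros of $J_n$ lie in $[-1,0]$;
\item $T_\alpha(\M_n)\subseteq\M_n$, and for every $p\in\M$ of degree $n$ and every $i$, the $i$th zero of $T_\alpha p$ is at most the $i$th zero of $p$.
\end{enumerate}
\end{theorem}

\subsection{The induction}

To apply Lemma~\ref{lem:step} repeatedly, we must show that its hypothesis survives each step. This is part (d) of the next proposition. Part (c) says that interlacing is preserved. The device of checking interlacing on the quotients $p/(x-r)$, where $r$ is a zero of $p$, is borrowed from Lamprecht~\cite{La} and Leake and Ryder~\cite{LR}.

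\begin{proposition}\label{prop:ind}
Let $p$ be strict of degree $n$, let $\chi$ be admissible of degree $m\le n$, and put $U=T^n_\chi p$.
\begin{enumerate}
\item[\rm(a)] $U$ is strict of degree $n$. Denote its zeros by $u_1,\dots,u_n$.
\item[\rm(b)] Suppose that $\chi=(1+at)\eta$ with $a>0$. Let $\tilde u_i$ and $\tilde v_i$ be the zeros of $T^n_\eta p$ and $T^{n-1}_\eta\Delta p$, and put $\tilde v_0=-1$. Then $\tilde v_{i-1}+1<u_i<\tilde u_i$ for $1\le i\le n$.
\item[\rm(c)] Suppose that $\deg f\le n$ and that $f(r)p'(r)>0$ at every zero $r$ of $p$. Then $(T^n_\chi f)(u_i)\,U'(u_i)>0$ for all $i$.
\item[\rm(d)] Suppose that $m\le n-1$. Then the zeros $v_i$ of $V=T^{n-1}_\chi\Delta p$ satisfy $u_i<v_i<u_{i+1}-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on $m$. If $m=0$, then the operators are identities and only (d) needs proof; it is Lemma~\ref{lem:delta}. Assume that $1\le m\le n$. The polynomial $\Delta p$ is strict of degree $n-1$, so the induction hypothesis applies to it.

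\smallskip
\emph{Parts (a) and (b).} Write $\chi=(1+at)\eta$, choosing any one of the linear factors. Then $\eta$ is admissible of degree $m-1\le n-1$. By induction, $T^n_\eta p$ and $T^{n-1}_\eta\Delta p$ are strict, and by (d) for $\eta$ they satisfy the hypothesis of Lemma~\ref{lem:step}. That lemma and~\eqref{eq:step} give (a) and (b).

\smallskip
\emph{Part (c).} By Lagrange interpolation, $f$ is a constant multiple of $p$ plus a linear combination, with positive coefficients $f(r)/p'(r)$, of the quotients $p/(x-r)$. Fix one such quotient $g=p/(x-r)$; it is strict of degree $n-1$. Put $G=T^n_\chi g$. It suffices to show that $G(u_i)U'(u_i)>0$ for all $i$.

By~\eqref{eq:I3} we have $G=T^{n-1}_{\chi^\flat}g$. By Lemma~\ref{lem:flat} and induction, $G$ is strict of degree $n-1$. Let $y_1,\dots,y_{n-1}$ be its zeros. Identity~\eqref{eq:I4} gives
\[
U=(x-r)\,G+\frac xn\,S\,T^{n-1}_{\chi'}g,
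\]
and therefore
\begin{equation}\label{eq:Uy}
U(y_i)=\frac{y_i}n\,\bigl(T^{n-1}_{\chi'}g\bigr)(y_i-1).
\end{equation}
We expand $\chi'$ as in Lemma~\ref{lem:flat} and find the sign of each term.

First, exactly $n-i$ zeros of $G$ lie to the right of $y_i-1$, and $y_i-1$ is not itself a zero. So $G(y_i-1)$ has sign $(-1)^{n-i}$.

Next let $\eta=\chi^\flat/(1+b_jt)$, and let $\tilde y_i$ be the zeros of the strict polynomial $T^{n-1}_\eta g$. Apply (b) to $\chi^\flat$ and (d) to $\eta$, both in degree $n-1$. They give $y_i<\tilde y_i$ and, for $i\geq2$, also $\tilde y_{i-1}<y_i-1$. Hence $(T^{n-1}_\eta g)(y_i-1)$ has sign $(-1)^{n-i}$ as well.

By~\eqref{eq:Uy}, the sign of $U(y_i)$ is $(-1)^{n-i}$. The sign rule yields $u_i<y_i<u_{i+1}$. Thus $G(u_i)$ and $U'(u_i)$ both have sign $(-1)^{n-i}$, which proves (c).

\smallskip
\emph{Part (d).} The polynomial $V$ is strict by induction. Write $\chi=(1+at)\eta$, and let $\tilde v_i$ be as in (b). Part (b), applied to $\Delta p$ in degree $n-1$, gives $v_i<\tilde v_i$. Applied to $p$, it gives $\tilde v_i+1<u_{i+1}$. So $v_i<u_{i+1}-1$.

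For the other inequality, put $q=\Delta p$ and $f=xq-np$. Let $s_k$ be the zeros of $q$. By Lemma~\ref{lem:delta}, the number $f(s_k)=-np(s_k)$ has sign $(-1)^{n-1-k}$, which is the sign of $q'(s_k)$. We may therefore apply (c) to $q$ and $f$ in degree $n-1$. It shows that $(T^{n-1}_\chi f)(v_i)$ has sign $(-1)^{n-1-i}$. By~\eqref{eq:I2},
\[
n\,U(v_i)=-(T^{n-1}_\chi f)(v_i),
\]
so $U(v_i)$ has sign $(-1)^{n-i}$. The sign rule gives $u_i<v_i$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:degree}]
Assume condition 1. By~\eqref{eq:factor}, the symbol of $T_\alpha$ is a limit of constant multiples of admissible symbols: approximate the $\lambda_j\in[0,1]$ by distinct numbers in $(0,1)$.

For an admissible symbol and a strict $p$ of degree $n$, the image is strict by Proposition~\ref{prop:ind}(a). Removing the linear factors one at a time and using part (b), we see that no zero has moved to the right.

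Now pass to the limit, in the symbol and in $p$. Since $\M_n$ is closed, we get $T_\alpha(\M_n)\subseteq\M_n$. If $p$ has degree $n$, then so does $T_\alpha p$, because $\alpha_n\ne0$. The zeros then converge, and the inequalities between them persist. This proves condition 2.

For the converse, formula~\eqref{eq:string} shows that
\begin{equation}\label{eq:scale}
\lim_{a\to\infty}a^{-n}\bigl(T_\alpha(x-a)_n\bigr)\Big|_{x=az}=(-1)^nJ_n(-z).
\end{equation}
Under condition 2, the polynomial on the left has its zeros in the interval $[0,(a+n-1)/a]$. Hence the zeros of $J_n(-z)$ lie in $[0,1]$.
\end{proof}

\subsection{A necessary condition}

By~\eqref{eq:Jchi} and~\eqref{eq:factor}, condition 1 of Theorem~\ref{th:degree} says that $J_n$ has only real zeros and that $\alpha_n\gamma_k\ge0$ for $0\le k\le n$. Even if we do not require the zeros to move left, all but the last of these inequalities are still needed.

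\begin{proposition}\label{prop:nec}
Suppose that $T_\alpha(x-a)_n\in\M$ for all $a\ge0$. Then $J_n$ has only real nonpositive zeros or vanishes identically. Moreover, $\alpha_n\gamma_k\ge0$ for $0\le k\le n-1$.
\end{proposition}

\begin{proof}
The first claim follows from~\eqref{eq:scale} and Hurwitz's theorem. For the second, we may assume that $n\geq1$ and $\alpha_n>0$. As $a\to0$, formula~\eqref{eq:string} gives
\[
T_\alpha(x-a)_n=\alpha_n(x)_n+a\,n!\sum_{i<n}\frac{(-1)^{n-i}\alpha_i}{n-i}\binom xi+O(a^2).
\]
The numbers of Lemma~\ref{lem:perturb} are therefore
\[
\xi_j=(n-j)\binom nj\sum_{i}(-1)^{j-i}\binom ji\frac{\alpha_i}{n-i}.
\]
In particular $\xi_0=\gamma_0$. For $1\le j\le n-1$, the identities $(n-j+1)\binom n{j-1}=j\binom nj$ and $j\binom{j-1}i=(j-i)\binom ji$ give
\[
\xi_j-\xi_{j-1}=\binom nj\sum_i(-1)^{j-i}\binom ji\frac{(n-j)+(j-i)}{n-i}\,\alpha_i=\binom nj\gamma_j .
\]
Lemma~\ref{lem:perturb} finishes the proof.
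\end{proof}

\section{The Classification}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Clearly (a) implies (b).

Assume (b). By Proposition~\ref{prop:nec}, the nonzero coefficients of each $J_n$ have a common sign. So all $\alpha_i$ are nonnegative, and $\alpha$ is a multiplier sequence by Theorem~\ref{th:PoS}. Since $\alpha_n>0$ for arbitrarily large $n$, the same proposition shows that all $\gamma_k$ are nonnegative. Hence $\alpha_{i+1}-\alpha_i=\sum_k\binom ik\gamma_{k+1}\ge0$, and (c) holds.

Assume (c). By Theorem~\ref{th:PoS}, the function $\Phi$ has the form~\eqref{eq:LP}, so $\log\Phi(z)=\sigma z+o(z)$ as $z\to+\infty$. The $\alpha_i$ are eventually bounded below by a positive constant, so $\log\Phi(z)\ge z+O(1)$. Thus $\sigma\ge1$, which is (d).

Assume (d). Then $e^{-z}\Phi(z)=\sum_k\gamma_kz^k/k!$ also has the form~\eqref{eq:LP}. Let $\alpha_n\ne0$. The symbol $\chi(t)=\sum_k\binom nk\gamma_kt^k$ is nonzero, since $\chi(1)=\alpha_n$. Its coefficients are nonnegative, and its zeros are real by Theorem~\ref{th:PoS}. So these zeros are nonpositive, and~\eqref{eq:Jchi} gives (e).

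Finally, assume (e), and let $p\in\M$. Choose $n\ge\deg p$ with $\alpha_n\ne0$. Then $T_\alpha p\in\M$ by Theorem~\ref{th:degree}.
\end{proof}

\noindent\textbf{Examples:}
\begin{enumerate}
\item ($\alpha_i=i^2+i+1$) Here $\Phi(z)=e^z(1+z)^2$, so $\alpha$ is a discrete multiplier sequence. For instance,
\[
T_\alpha\,(x-1)(x-2)(x-3)=(13x^2-21x+2)(x-3),
\]
with zeros $0.10\ldots$, $1.51\ldots$, and $3$. This case is outside the criterion $\alpha_i=\varphi(i)$ of~\cite{BKS}. Indeed, an entire function with nonnegative Taylor coefficients and these values must be $x^2+x+1$, which has nonreal zeros.

\item ($\alpha_i=\sum_k\binom ik/k!$) Here $e^{-z}\Phi(z)=\sum_kz^k/k!^2$ is a Bessel function of the form~\eqref{eq:LP}. Thus $\alpha$ is a discrete multiplier sequence.

\item (Hypergeometric polynomials) Fix $n$, and let $c>0$ and $b>c+n-1$. For $\alpha_i=(-b)_i/(-c)_i$, the polynomial $J_n(z)={}_2F_1(-n,b;c;-z)$ is a Jacobi polynomial with zeros in $(-1,0)$. For $\alpha_i=\rho^i$ with $\rho\ge1$ we have $J_n=(1+\rho z)^n$. Let $N>n-1$, and apply these operators in turn to $(x-N+n-1)_n$. By Theorem~\ref{th:degree}, the polynomial
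\[
{}_{r+2}F_{r+1}(-n,-x,b_1,\dots,b_r;\,-N,c_1,\dots,c_r;\,\rho)
\]
has $n$ zeros in $[0,N]$, at least one apart, whenever $c_j>0$, $b_j>c_j+n-1$, and $\rho\geq1$. The case $r=0$, and the case $r=\rho=1$, recover the known spacing of the zeros of Krawtchouk and Hahn polynomials.
\end{enumerate}

\section{Finite Sequences}\label{sec:finite}

Conjecture~\ref{conj} predicts that no nontrivial discrete multiplier sequence has finitely many nonzero terms. We now show that this prediction fails for every length.

\subsection{Counterexamples}

\begin{theorem}\label{th:finite}
For every $m\ge1$ there is a discrete multiplier sequence with $\alpha_0,\dots,\alpha_m>0$ and $\alpha_i=0$ for $i>m$.
\end{theorem}

The proof uses the following inequality.

\begin{lemma}\label{lem:uw}
Let $p$ be strict of degree at least $2$, and put
\[
u=-\frac{\Delta p(0)}{p(0)},\qquad w=\frac{\Delta^2p(0)}{p(0)}.
\]
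Then $u>0$ and $w>0$. If $u<1$, then $w\le u^2$.
\end{lemma}

\begin{proof}
The signs follow from Lemma~\ref{lem:delta}. Rescale so that $p(0)=1$. If $u<1$, then $p(1)=1-u>0$. As $p$ has at most one zero in $[0,1]$, it has none there. Therefore
\[
\frac{p(2)}{p(1)^2}=\prod_{p(r)=0}\frac{r(r-2)}{(r-1)^2}\le1,
\]
since each factor is less than $1$ and at most one factor is negative. Hence $w=p(2)-2p(1)+1\le u^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
Call a sequence $\beta$ as in the theorem \emph{robust} if it remains a discrete multiplier sequence when $\beta_0$ is replaced by any number in $[\beta_0/2,\,3\beta_0/2]$. The sequence $(1,1,0,0,\dots)$ is robust, because $p(0)$ and $\Delta p(0)$ have opposite signs for every nonconstant strict $p$.

Let $\beta$ be robust, with last nonzero term $\beta_m$ and with $\beta_0=1$. Define
\[
\alpha_0=\varepsilon,\qquad \alpha_{i+1}=(i+1)\beta_i,\qquad \kappa=\min\bigl(1,\,1/(2\beta_1)\bigr).
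\]
We claim that $\alpha$ is a discrete multiplier sequence for $0<\varepsilon<\kappa/4$. It is then robust for $\varepsilon=\kappa/8$. After rescaling, the theorem follows by induction on~$m$.

By density, it is enough to consider a constant multiple $p$ of a strict polynomial of degree greater than $m+1$. Normalize it by $\Delta p(0)=1$, so that $p(0)=-1/u$ in the notation of Lemma~\ref{lem:uw}. By~\eqref{eq:basic},
\[
W:=T_\alpha p=x\,SV-\varepsilon/u,\qquad V=T_\beta\Delta p.
\]
Here $V(0)=1$, and $V$ has degree $m$ because $\Delta^{m+1}p(0)\neq0$.

Since $\beta$ is robust, $V-t\in\M$ for $|t|\le1/2$. So the real set $\{|V|\le1/2\}$ consists of $m$ disjoint intervals $[a_i,b_i]$, numbered from the left, and $V$ maps each of them monotonically onto $[-1/2,1/2]$. The points $b_i$ and $a_{i+1}$ are zeros of the same polynomial $V\pm1/2$, whence $a_{i+1}\ge b_i+1$. Also $a_1>0$ and $V(a_1)=1/2$. Finally, $V$ is decreasing and convex on $(-\infty,a_1]$, since its zeros are real and lie to the right of $a_1$.

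We first check that
\begin{equation}\label{eq:kappa}
u\,(1+a_1)\ge\kappa .
\end{equation}
This is clear if $u\ge\kappa$. If $u<\kappa$, then Lemma~\ref{lem:uw} gives
\[
V(1)=1-\beta_1w/u\ge1-\beta_1u>1/2.
\]
The polynomial $V-1/2$ has at most one zero in $(0,1)$, so it has none, and $a_1>1$. Convexity now gives $1/(2a_1)\le V(0)-V(1)\le\beta_1u$. This proves~\eqref{eq:kappa}.

It follows that $\varepsilon/u<(1+a_1)/4$. At the points $a_i+1$ and $b_i+1$, the polynomial $x\,SV$ has opposite signs and absolute value at least $(1+a_1)/2$. Hence $W$ has a zero in each interval $(a_i+1,b_i+1)$.

Next, $a_1V(a_1-1)\ge(1+a_1)/4$. For $a_1\ge1$ this follows from $V(a_1-1)\ge1/2$. For $a_1<1$ it follows from the convexity bound $V(a_1-1)\ge1+(1-a_1)/(2a_1)$. Thus $W(0)<0<W(a_1)$, and $W$ has a zero in $(0,a_1)$.

We have found all $m+1$ zeros of $W$, in intervals at distance at least $1$ from each other. So $W\in\M$.
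\end{proof}

\subsection{Necessary conditions}

Finite discrete multiplier sequences obey stronger inequalities than those of Proposition~\ref{prop:nec}.

\begin{proposition}\label{prop:finnec}
Let $\alpha$ be a discrete multiplier sequence with $\alpha_m>0$ and $\alpha_i=0$ for $i>m$, where $m\ge1$. Then $\alpha$ is a nonnegative multiplier sequence, and
\begin{equation}\label{eq:chain}
0\le\binom{m-1}0\gamma_0\le\binom{m-1}1\gamma_1\le\dots\le\binom{m-1}{m-1}\gamma_{m-1}.
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from Proposition~\ref{prop:nec} and Theorem~\ref{th:PoS}.

The polynomial $T_\alpha p$ depends only on the vector $(p(0),\dots,p(m))$, and the dependence is linear. Since $\M_m$ is closed, $T_\alpha$ sends every limit of such vectors, with $p\in\M$, into $\M_m$.

Fix $a>0$ and $0<s<1$, and put $\theta=s/(1-s)$. For large $N$ the polynomial
\[
(x-a)_m\,\frac{(x-\theta N)_N}{(-\theta N)_N}
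\]
lies in $\M$. As $N\to\infty$, its value at an integer $j\geq0$ tends to $(j-a)_m\,s^j$. Now put $a=\varepsilon s^m/(m-1)!$, divide by $s^m$, and let $s\to0$. The limiting vector is $((-1)^m\varepsilon,0,\dots,0,m!)$. Interpolating it and applying $T_\alpha$, we obtain
\[
\alpha_m(x)_m+(-1)^m\varepsilon\sum_{i=0}^m(-1)^i\alpha_i\binom xi\in\M\qquad\text{for all }\varepsilon>0.
\]
At $x=j$ the sum equals $(-1)^j\gamma_j$. The numbers of Lemma~\ref{lem:perturb} are thus $\xi_j=\binom{m-1}j\gamma_j/(m-1)!$, and~\eqref{eq:chain} follows.
\end{proof}

\begin{corollary}\label{cor:three}
Let $\alpha_0,\alpha_1,\alpha_2>0$. Then $(\alpha_0,\alpha_1,\alpha_2,0,0,\dots)$ is a discrete multiplier sequence if and only if
\[
\alpha_1^2\ge2\alpha_0\alpha_2\qquad\text{and}\qquad\alpha_1\ge2\alpha_0 .
\]
In particular, $(1,2,2,0,0,\dots)$ is a counterexample to Conjecture~\ref{conj}.
\end{corollary}

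\begin{proof}
The first inequality says that $\Phi$ has real zeros, and the second is~\eqref{eq:chain}. So both are necessary.

Conversely, by density it suffices to take $p$ as in Lemma~\ref{lem:uw}. Then
\[
\frac{T_\alpha p}{p(0)}=\alpha_0-\alpha_1u\,x+\tfrac12\alpha_2w\,x(x-1).
\]
The coefficients of this quadratic alternate in sign. So it lies in $\M$ exactly when its discriminant is at least the square of its leading coefficient, that is, when
\[
\alpha_1^2u^2+\alpha_2w\,(\alpha_1u-2\alpha_0)\ge0 .
\]
For $u\ge1$ this follows from $\alpha_1\ge2\alpha_0$. For $u<1$ it follows from $w\le u^2$ and $\alpha_1^2\ge2\alpha_0\alpha_2$.
\end{proof}

Theorems~\ref{th:main} and~\ref{th:finite} decide both directions of Conjecture~\ref{conj}. They do not list all the exceptional finite sequences, and we leave that question open.

\begin{problem}
Are the conditions of Proposition~\ref{prop:finnec} sufficient?
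\end{problem}

\textsc{Note.} (a) By Corollary~\ref{cor:three}, the answer is yes for $m=2$ and positive terms.

(b) The obvious generalization $\alpha_i=(m)_i$ of our first counterexample fails already for $m=3$. There $(\gamma_0,\gamma_1,\gamma_2)=(1,2,1)$, which violates~\eqref{eq:chain}.

\end{document}
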